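\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{microtype}
\usepackage[colorlinks, allcolors=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\newcommand{\sK}{{\mathcal{K}}}
\newcommand{\sL}{{\mathcal{L}}}
\newcommand{\sZ}{{\mathcal{Z}}}
\newcommand{\mF}{{\mathfrak{F}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bone}{{\mathbf 1}}

\begin{document}

\title[The multi-patch multi-group epidemic model: a short proof]
{A short proof of the law of large numbers for the multi-patch multi-group
epidemic model with varying infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

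\begin{abstract}
We give a short proof of the law of large numbers of Forien, Pang and Pardoux
for an SIR epidemic with $K$ groups, $L$ patches linked by migration, and
random c\`adl\`ag infectivity functions. The convergence to the limiting
Volterra system is locally uniform in time.

The proof shows that the finite epidemic already solves the Volterra system up
to a small error. This error is controlled at a fixed time by a variance bound,
and uniformly in time by bracketing. A single Gronwall estimate then gives the
existence of the limit, its uniqueness and the convergence. No tightness
criterion, coupling, McKean--Vlasov equation or Feynman--Kac formula is needed.
The argument also allows the deterministic bound on the infectivity to be
replaced by a first moment condition.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

For Markov epidemic models, the law of large numbers (LLN) has a very short
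proof, which goes back to Kurtz \cite{Kurtz}; see also
\cite[Part I, Chapter 2]{BP}. The rescaled process solves the limiting ODE up
to a small martingale, and one concludes by Gronwall's Lemma. When infectious
periods are not exponential, the limit is a Volterra equation. LLNs for such
non-Markov models were obtained by Wang \cite{Wang}, Reinert \cite{Reinert},
and Pang and Pardoux \cite{PP22,PPpatch}. In \cite{FPP21}, Forien, Pang and
Pardoux gave each individual a random infectivity function and recovered the
equation of Kermack and McKendrick \cite{KMK}. Their proof uses tightness in
the space $\bD$ of c\`adl\`ag functions, and requires a bound on the number of
jumps of the infectivity. They remark that no such regularity is needed for
convergence in $L^p_{loc}$, so the difficulty lies in the uniformity in time.

The same authors removed that restriction in \cite{FPP22}, where they also
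introduced groups, patches and migration. Their main result,
\cite[Theorem 3.1]{FPP22}, is the subject of this paper. Their proof first
solves the limiting system and represents its susceptible component by a
Feynman--Kac formula. This formula is used to solve a Poisson-driven
McKean--Vlasov equation. The epidemic is then coupled with i.i.d.\ copies of
that solution, as in \cite{Sznitman}, and the coupling error is estimated
compartment by compartment up to a stopping time. The conclusion comes from
Ranga Rao's LLN in $\bD$ \cite{Rao} and Dini's theorem.

We know of no other proof of that theorem. The coupling method is also used
for models with waning immunity in \cite{FPPZ,Zotsa}. Weak convergence
criteria are used in \cite{PPpde} for a multi-patch model with one group and
constant rates, and in \cite{DIKR} for a model with individual covariates.
Duchamps, Foutel-Rodier and Schertzer \cite{DFS} treat a general class of
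age-of-infection models, under a first moment assumption, through local
convergence of the infection graph.

Here we show that Kurtz's scheme proves the theorem of \cite{FPP22} directly.
Two observations make this possible. First, the empirical measure of the
infection times and of the marks of the infected individuals has a compensator
which is random, but is \emph{dominated by a deterministic measure}. Such a
domination is all that the proof of the Glivenko--Cantelli theorem needs in
order to pass from fixed times to uniformity in time. There is therefore no
need to construct i.i.d.\ processes, nor to identify their law. Second, the
Gronwall estimate can be applied to two \emph{approximate} solutions. Since
the epidemic itself provides approximate solutions, the estimate which gives
convergence also gives existence and uniqueness of the limit. Apart from
Gronwall's Lemma, we use only the weak LLN for real random variables, Doob's
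inequality and the isometry for compensated Poisson integrals.

The separate ingredients are classical. Bracketing is due to Blum \cite{Blum}
and DeHardt \cite{DeHardt}, and the choice of time intervals with small mean
oscillation is that of \cite{Rao}. The construction of a solution from
approximate ones is Cauchy's method for ODEs, see \cite[Chapter 1]{CL}.
Centering each infectivity at its mean given the infection time is already a
step in \cite{FPP21}, and the differential inequality which keeps the patches
from emptying comes from \cite{FPP22}. What we need from these works is proved
below.

Section \ref{sec:hom} explains the idea on the homogeneous model and proves
the bracketing lemma. Section \ref{sec:multi} defines the general model and
states the theorem, which is proved in Section \ref{sec:proof}. The Appendix
extends it to unbounded infectivities, which answers the question raised in
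\cite[Remark 3.1]{FPP22}.

\section{The idea in the homogeneous model}\label{sec:hom}

Suppose that there is one patch and one group, and fix $T>0$. An individual
$j$ infected at time $\tau^N_j$ has infectivity $\lambda_j(t-\tau^N_j)$ at time
$t\ge\tau^N_j$, where the $\lambda_j$ are i.i.d.\ c\`adl\`ag functions with
values in $[0,\lambda^*]$, law $\pi$ and mean $\bar\lambda$. Infections occur
at rate $N\bar S^N\bar\mF^N$, where $\bar S^N\le1$ is the proportion of
susceptibles and $\bar\mF^N\le\lambda^*$ is the total infectivity divided by
the population size $N$. Write $\mu(f)=\int f\,d\mu$, and set
\[
\mu^N=\frac1N\sum_{j:\,\tau^N_j\le T}\delta_{(\tau^N_j,\lambda_j)},\qquad
\tilde\mu^N=\bar S^N(s)\bar\mF^N(s)\,ds\,\pi(d\lambda),\qquad
h_t(s,\lambda)=\bone_{s\le t}\,\lambda(t-s).
\]
For $t\le T$, the individuals infected after time $0$ contribute $\mu^N(h_t)$
to $\bar\mF^N(t)$. The corresponding term of the Kermack--McKendrick equation,
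evaluated along the random trajectory, is
\[
\tilde\mu^N(h_t)=\int_0^t\bar\lambda(t-s)\bar S^N(s)\bar\mF^N(s)\,ds .
\]
We shall see in Lemma \ref{le:var} that $\mu^N(f)-\tilde\mu^N(f)\to0$ for each
bounded $f$. Moreover $\tilde\mu^N\le\lambda^*ds\,\pi(d\lambda)$. By the next
lemma, these two facts make the difference small uniformly in $t$.

\begin{lemma}\label{le:unif}
Let $m$ be a deterministic finite measure on a measurable space $E$, and let
$\mu^N,\tilde\mu^N$ be random finite measures on $E$. Assume that
$\tilde\mu^N\le m$, and that $\mu^N(f)-\tilde\mu^N(f)\to0$ in probability for
each bounded measurable $f$. Let $(h_t)_{t\ge0}$ be uniformly bounded
measurable functions on $E$ such that $t\mapsto h_t(x)$ is c\`adl\`ag for each
$x\in E$. Then, for all $T>0$,
\[
\sup_{0\le t\le T}\big|\mu^N(h_t)-\tilde\mu^N(h_t)\big|\to0
\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Fix $\ep>0$. For an interval $U\subset\R_+$ of the form $[t,t+\rho)$ or
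$(t-\rho,t)$, put $h^-_U=\inf_{r\in U}h_r$ and $h^+_U=\sup_{r\in U}h_r$. These
functions are measurable, since rational $r$ suffice. For fixed $t$, the
c\`adl\`ag property gives $h_U^+-h_U^-\to0$ pointwise as $\rho\to0$. By
dominated convergence, for $\rho$ small enough both intervals (only the first
one if $t=0$) satisfy $m(h^+_U-h^-_U)\le\ep$. Their union is a neighborhood of
$t$ in $\R_+$, so a finite deterministic family $\mathcal U$ of such intervals
covers $[0,T]$. If $t\in U\in\mathcal U$, then
\[
\mu^N(h_t)-\tilde\mu^N(h_t)\le\mu^N(h_U^+)-\tilde\mu^N(h_U^-)
\le\mu^N(h_U^+)-\tilde\mu^N(h_U^+)+\ep ,
\]
and in the same way
$\mu^N(h_t)-\tilde\mu^N(h_t)\ge\mu^N(h_U^-)-\tilde\mu^N(h_U^-)-\ep$. The
supremum is thus at most
$\ep+\max_{U\in\mathcal U,\pm}|\mu^N(h^\pm_U)-\tilde\mu^N(h^\pm_U)|$, and this
finite maximum tends to $0$ in probability.
\end{proof}

\section{The multipatch-multigroup model}\label{sec:multi}

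We now describe the model of \cite{FPP22}. There are $N$ individuals. Each
belongs to a fixed group $k\in\sK=\{1,\dots,K\}$ and moves among the patches
$\ell\in\sL=\{1,\dots,L\}$. The letter $V$ stands for any of the compartments
$S,I,R$, and $V^{N,\ell}_k(t)$ counts the individuals of group $k$ who are in
compartment $V$ and patch $\ell$ at time $t$. The total infectivity of group
$k$ in patch $\ell$ is $\mF^{N,\ell}_k(t)$. The rescaled state is
\[
\bar Z^N=\big(\bar S^{N,\ell}_k,\bar\mF^{N,\ell}_k,\bar I^{N,\ell}_k,
\bar R^{N,\ell}_k\big)_{k,\ell}
:=N^{-1}\big(S^{N,\ell}_k,\mF^{N,\ell}_k,I^{N,\ell}_k,R^{N,\ell}_k\big)_{k,\ell}.
\]
We write $|\cdot|$ for the sum of the absolute values of the coordinates, and
$\|z\|_T=\sup_{0\le t\le T}|z(t)|$.

The initial proportions $\bar V^\ell_k(0)$ are positive numbers whose sum over
$V,k,\ell$ equals $1$. Let $\bar V_k(0)=\sum_\ell\bar V_k^\ell(0)$ and
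$\bar B^\ell_k(0)=\sum_V\bar V^\ell_k(0)$. At time $0$, group $k$ has a
deterministic number $V^N_k(0)$ of individuals in compartment $V$, with
$V^N_k(0)/N\to\bar V_k(0)$. Each of them starts in patch $\ell$ with
probability $\bar V^\ell_k(0)/\bar V_k(0)$. In group $k$, the initially
susceptible individuals are labeled $1,\dots,S^N_k(0)$, and the initially
infected ones $-1,\dots,-I^N_k(0)$.

Individual $j$ of group $k$ has a random c\`adl\`ag infectivity function
$\lambda_{j,k}:\R_+\to[0,\lambda^*]$, where $\lambda^*$ is a constant. Its
argument is the time since infection if $j>0$, and the current time if $j<0$.
Its law depends only on $k$ and on the sign of $j$. The individual stays in
compartment $I$ for the duration
$\eta_{j,k}=\sup\{t>0:\lambda_{j,k}(t)>0\}\in[0,\infty]$, and then enters $R$.
We denote by $\bar\lambda_k,\bar\lambda^0_k$ the means of
$\lambda_{1,k},\lambda_{-1,k}$, and by $F_k,F^0_k$ the laws of
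$\eta_{1,k},\eta_{-1,k}$.

While in compartment $V$, an individual of group $k$ jumps from patch $\ell$ to
patch $\ell'\ne\ell$ at a measurable and locally bounded rate
$\nu^{\ell,\ell'}_{V,k}(t)$. We put
$\nu^{\ell,\ell}_{V,k}=-\sum_{\ell'\ne\ell}\nu^{\ell,\ell'}_{V,k}$. To realize
these Markov chains, give each individual a Poisson clock of rate
$\nu^{\ell,\ell'}_{V,k}(t)$ for every $V$ and $\ell\ne\ell'$. A ring sends the
individual to $\ell'$ if it is in compartment $V$ and patch $\ell$ just before.
For $j>0$, let $X_{j,k}$ be the path produced by the $S$-clocks from the
initial patch, and $Y^{s,\ell}_{j,k}$ the path produced by the $I$-clocks from
patch $\ell$ at time $s$. Let $Y_{-j,k}$ be the path produced by the $I$-clocks
of individual $-j$ from its initial patch. Set
$q_k^{\ell,\ell'}(s,t)=\P(Y^{s,\ell}_{1,k}(t)=\ell')$.

Let $\gamma\in[0,1]$, and let $\beta^{\ell,\ell'}_{k,k'}:\R_+\to[0,\beta^*]$ be
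measurable contact rates. For a vector
$z=(S^\ell_k,\mF^\ell_k,I^\ell_k,R^\ell_k)_{k,\ell}\in\R_+^{4KL}$, define
$B^\ell_k=S^\ell_k+I^\ell_k+R^\ell_k$ and
\[
\Gamma^\ell_k(t,z)=(B^\ell_k)^{-\gamma}\sum_{k',\ell'}
\beta^{\ell,\ell'}_{k,k'}(t)\,\mF^{\ell'}_{k'},\qquad
\Upsilon^\ell_k(t,z)=S^\ell_k\,\Gamma^\ell_k(t,z),
\]
both being $0$ if $B^\ell_k=0$. Let $Q^\ell_{j,k}$ be Poisson random measures
(PRMs) on $\R_+^2$ with Lebesgue intensity. The initial patches, the
infectivity functions, the clocks and the PRMs are mutually independent. For
$j>0$, the indicator that individual $j$ of group $k$ has been infected in
patch $\ell$ by time $t$ is
\begin{equation}\label{eq:A}
A^{N,\ell}_{j,k}(t)=\int_0^t\!\int_0^\infty\bone_{A^N_{j,k}(s^-)=0}\,
\bone_{X_{j,k}(s)=\ell}\,\bone_{u\le\Gamma^\ell_k(s,\bar Z^N(s^-))}\,
Q^\ell_{j,k}(ds,du),
\end{equation}
where $A^N_{j,k}=\sum_\ell A^{N,\ell}_{j,k}$. Its infection time is
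$\tau^N_{j,k}=\inf\{t:A^N_{j,k}(t)=1\}$. For group $k$ and patch $\ell$, the
number of infections up to time $t$ is
$A^{N,\ell}_k(t)=\sum_jA^{N,\ell}_{j,k}(t)$. The total infectivity at time $t$
and the number of recoveries up to time $t$ are
\begin{align}
\mF^{N,\ell}_k(t)&=\sum_{j=1}^{I^N_k(0)}\lambda_{-j,k}(t)\,\bone_{Y_{-j,k}(t)=\ell}
+\sum_{\ell'}\sum_{j=1}^{S^N_k(0)}\int_0^t\lambda_{j,k}(t-s)\,
\bone_{Y^{s,\ell'}_{j,k}(t)=\ell}\,dA^{N,\ell'}_{j,k}(s),\label{eq:F}\\
G^{N,\ell}_k(t)&=\sum_{j=1}^{I^N_k(0)}\bone_{\eta_{-j,k}\le t}\,
\bone_{Y_{-j,k}(\eta_{-j,k})=\ell}
+\sum_{\ell'}\sum_{j=1}^{S^N_k(0)}\int_0^t\bone_{s+\eta_{j,k}\le t}\,
\bone_{Y^{s,\ell'}_{j,k}(s+\eta_{j,k})=\ell}\,dA^{N,\ell'}_{j,k}(s).\label{eq:G}
\end{align}
Finally, let $J^{N,\ell}_{V,k}(t)$ be the number of jumps into patch $\ell$
minus the number of jumps out of it, made up to time $t$ by individuals of
group $k$ while in compartment $V$. Then
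\begin{equation}\label{eq:SIR}
\begin{split}
S^{N,\ell}_k(t)&=S^{N,\ell}_k(0)-A^{N,\ell}_k(t)+J^{N,\ell}_{S,k}(t),\\
I^{N,\ell}_k(t)&=I^{N,\ell}_k(0)+A^{N,\ell}_k(t)-G^{N,\ell}_k(t)+J^{N,\ell}_{I,k}(t),\\
R^{N,\ell}_k(t)&=R^{N,\ell}_k(0)+G^{N,\ell}_k(t)+J^{N,\ell}_{R,k}(t).
\end{split}
\end{equation}
For fixed $N$ the rates in \eqref{eq:A} are locally bounded and at most $N$
infections occur, so \eqref{eq:A}--\eqref{eq:SIR} are solved from one infection
to the next.

\begin{theorem}\label{thm:LLN}
Consider the following system for
$\bar Z=(\bar S^\ell_k,\bar\mF^\ell_k,\bar I^\ell_k,\bar R^\ell_k)_{k,\ell}$:
\begin{equation}\label{eq:limit}
\begin{split}
\bar S^\ell_k(t)&=\bar S^\ell_k(0)-\int_0^t\bar\Upsilon^\ell_k(s)\,ds
+\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{S,k}(s)\bar S^{\ell'}_k(s)\,ds,\\
\bar\mF^\ell_k(t)&=\bar\lambda^0_k(t)\sum_{\ell'}\bar I^{\ell'}_k(0)\,q_k^{\ell',\ell}(0,t)
+\sum_{\ell'}\int_0^t\bar\lambda_k(t-s)\,q_k^{\ell',\ell}(s,t)\,
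\bar\Upsilon^{\ell'}_k(s)\,ds,\\
\bar I^\ell_k(t)&=\bar I^\ell_k(0)+\int_0^t\bar\Upsilon^\ell_k(s)\,ds-\bar G^\ell_k(t)
+\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{I,k}(s)\bar I^{\ell'}_k(s)\,ds,\\
\bar R^\ell_k(t)&=\bar R^\ell_k(0)+\bar G^\ell_k(t)
+\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{R,k}(s)\bar R^{\ell'}_k(s)\,ds,
\end{split}
\end{equation}
where $\bar\Upsilon^\ell_k(s)=\Upsilon^\ell_k(s,\bar Z(s))$ and
\[
\bar G^\ell_k(t)=\sum_{\ell'}\bar I^{\ell'}_k(0)\int_{[0,t]}q_k^{\ell',\ell}(0,u)\,F^0_k(du)
+\sum_{\ell'}\int_0^t\!\int_{[0,t-s]}q_k^{\ell',\ell}(s,s+u)\,F_k(du)\,
\bar\Upsilon^{\ell'}_k(s)\,ds .
\]
It has exactly one nonnegative, measurable and locally bounded solution
$\bar Z$. This solution is c\`adl\`ag, and for all $T>0$,
$\|\bar Z^N-\bar Z\|_T\to0$ in probability as $N\to\infty$. In particular,
$\bar Z^N\to\bar Z$ in probability in $\bD^{4KL}$, for the Skorohod $J_1$
topology.
\end{theorem}

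\begin{remark}
This is \cite[Theorem 3.1]{FPP22}. There, the numbers of jumps which make up
$J^{N,\ell}_{V,k}$ are written as time-changed Poisson processes. The initial
proportions are printed there as summing to $1$ within each group; as the
whole population has size $N$, that sum has to run over the groups as well.
\end{remark}

\section{Proof of Theorem \ref{thm:LLN}}\label{sec:proof}

Fix $T>0$. For a bounded measurable $z:[0,T]\to\R_+^{4KL}$, let $\Phi(z)$ be
the right hand side of \eqref{eq:limit} with $z$ in place of $\bar Z$, the
constants $\bar V^\ell_k(0)$ being unchanged. The \emph{residual} of $z$ is
\[
r(z)=\|z-\Phi(z)\|_T .
\]
We show that functions with small residuals are close to one another, and then
that $\bar Z^N$ has a small residual.

\subsection{Stability of the system \eqref{eq:limit}}

Set
\[
\nu^*=\max_{V,k,\ell}\big\|\nu^{\ell,\ell}_{V,k}\big\|_T,\qquad
\delta=\tfrac13\,e^{-\nu^*T}\min_{k,\ell}\bar B^\ell_k(0)>0 .
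\]
For $M\ge1$, let $\sZ_M$ be the set of measurable functions on $[0,T]$ with
values in the compact convex set
$\Delta_M=\{z\in[0,M]^{4KL}: B^\ell_k\ge\delta\text{ for all }k,\ell\}$.

\begin{lemma}\label{le:stab}
\textup{(i)} If $z:[0,T]\to[0,M]^{4KL}$ is measurable and $r(z)\le\delta$, then
$z\in\sZ_M$.

\textup{(ii)} The map $\Phi$ is continuous on $\sZ_M$ for $\|\cdot\|_T$, and
there is a constant $C=C(M,T)$ such that
\begin{equation}\label{eq:stab}
\|z-\hat z\|_T\le C\,\big(r(z)+r(\hat z)\big)
\quad\text{for all }z,\hat z\in\sZ_M .
\end{equation}
\end{lemma}

\begin{proof}
(i) Write $z=(S^\ell_k,\mF^\ell_k,I^\ell_k,R^\ell_k)_{k,\ell}$. Fix $k,\ell$,
and let $b$ be the sum of the $S$, $I$ and $R$ coordinates of $\Phi(z)$ with
these indices, so that $|b-B^\ell_k|\le\delta$. Infections and recoveries
cancel in this sum, which leaves
\[
b(t)=\bar B^\ell_k(0)+\sum_{V}\sum_{\ell'}\int_0^t
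\nu^{\ell',\ell}_{V,k}(s)\,V^{\ell'}_k(s)\,ds .
\]
The terms with $\ell'\ne\ell$ are nonnegative, so
$b'\ge-\nu^*B^\ell_k\ge-\nu^*(b+\delta)$ a.e. Hence $e^{\nu^*t}(b(t)+\delta)$
is nondecreasing. This gives $b+\delta\ge3\delta$ on $[0,T]$, and then
$B^\ell_k\ge b-\delta\ge\delta$.

(ii) On $\Delta_M$ the functions $\Upsilon^\ell_k(t,\cdot)$ are Lipschitz,
uniformly in $t$, because their partial derivatives are bounded. All the
kernels in \eqref{eq:limit} are bounded on $[0,T]$. So there is a constant $c$
with
\[
|\Phi(z)(t)-\Phi(\hat z)(t)|\le c\int_0^t|z(s)-\hat z(s)|\,ds,\qquad t\le T .
\]
This proves the continuity. It also gives
$|z(t)-\hat z(t)|\le r(z)+r(\hat z)+c\int_0^t|z(s)-\hat z(s)|\,ds$, and
Gronwall's Lemma yields \eqref{eq:stab} with $C=e^{cT}$.
\end{proof}

\subsection{A variance bound for the marked infections}

We shall use the standard isometry for Poisson integrals
\cite[Section II.3]{IW}. Let $Q$ be a PRM on $[0,T]\times E$ relative to some
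filtration, with an intensity $\kappa$ which is absolutely continuous in time,
and let $H$ be predictable. Then $\E\int H^2dQ=\E\int H^2d\kappa$. If this
number is finite, the integral of $H$ against $Q-\kappa$ is a martingale, and
this number is its second moment at time $T$. Finitely many independent PRMs
count here as a single one.

Fix $k$ and $\ell'$. The \emph{mark} $\xi_j$ of individual $j>0$ of group $k$
consists of $\lambda_{j,k}$ and of its $I$-clocks. The marks are i.i.d., and we
call their law $\pi$. For a bounded measurable function $f(s,\xi)$ of
$s\in[0,T]$ and of a mark, put $\bar f(s)=\int f(s,\xi)\,\pi(d\xi)$ and
\begin{equation}\label{eq:mu}
\mu^N(f)=\frac1N\sum_{j=1}^{S^N_k(0)}\int_0^Tf(s,\xi_j)\,dA^{N,\ell'}_{j,k}(s),
\qquad
\tilde\mu^N(f)=\int_0^T\bar f(s)\,\Upsilon^{\ell'}_k(s,\bar Z^N(s))\,ds .
\end{equation}

\begin{lemma}\label{le:var}
If $|f|\le1$, then $\E\big[(\mu^N(f)-\tilde\mu^N(f))^2\big]\le4/N$.
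\end{lemma}

\begin{proof}
Write $A_j=A^{N,\ell'}_{j,k}$ and $\tau_j=\tau^N_{j,k}$. We have
$N(\mu^N(f)-\tilde\mu^N(f))=W+\sum_jD_j$, where
\[
W=\sum_j\int_0^T\bar f(s)\,dA_j(s)-N\tilde\mu^N(f),\qquad
D_j=A_j(T)\big(f(\tau_j,\xi_j)-\bar f(\tau_j)\big),
\]
and $D_j=0$ if $A_j(T)=0$. It suffices to show that $W$ and $\sum_jD_j$ both
have second moment at most $N$.

Take the filtration generated by the PRMs up to time $t$ and by all the other
random inputs. The integrand in \eqref{eq:A} is predictable. For the patch
$\ell'$, integrating it in $u$ and summing over $j$ gives
$N\Upsilon^{\ell'}_k(s,\bar Z^N(s))$ for a.e.\ $s$. Thus $W$ is a compensated
Poisson integral, and
\[
\E[W^2]=\E\sum_j\int_0^T\bar f(s)^2\,dA_j(s)\le N .
\]

The mark $\xi_j$ does not enter \eqref{eq:F}--\eqref{eq:SIR} before time
$\tau_j$, and \eqref{eq:A} involves the state only through its left limits.
Changing $\xi_j$ alone therefore changes neither $\tau_j$ nor any infection
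which occurs at a time $\le\tau_j$. So, for $i\ne j$, the variables $\tau_j$,
$A_j(T)$ and $D_i\bone_{\tau_i<\tau_j}$ are functions of the random inputs
other than $\xi_j$. Integrating first with respect to $\xi_j$, we get
$\E[D_iD_j\bone_{\tau_i<\tau_j}]=0$. The same holds with $i$ and $j$ exchanged,
and a.s.\ no two infections are simultaneous. Hence the $D_j$ are orthogonal.
The same integration bounds $\E[D_j^2]$ by
$\sup_s\operatorname{Var}f(s,\xi_1)\le1$, so that $\E[(\sum_jD_j)^2]\le N$.
\end{proof}

\subsection{The epidemic as an approximate solution of \eqref{eq:limit}}

Each individual has infectivity at most $\lambda^*$. Moreover
$S^\ell_k\le B^\ell_k\le(B^\ell_k)^\gamma$ whenever $B^\ell_k\le1$. Therefore,
for all $t$,
\begin{equation}\label{eq:bound}
\sum_{k,\ell}\bar\mF^{N,\ell}_k(t)\le\lambda^*
\qquad\text{and}\qquad
\Upsilon^\ell_k(t,\bar Z^N(t))\le\beta^*\lambda^* .
\end{equation}

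\begin{prop}\label{pro:res}
As $N\to\infty$, $r(\bar Z^N)\to0$ in probability.
\end{prop}

\begin{proof}
Divide \eqref{eq:F}--\eqref{eq:SIR} by $N$ and subtract $\Phi(\bar Z^N)$ term
by term. Each coordinate of $\bar Z^N-\Phi(\bar Z^N)$ is then a signed sum of a
fixed number of c\`adl\`ag error terms, of four kinds. We check that each of
them tends to $0$ in probability, uniformly on $[0,T]$.

\emph{Initial values.} By the weak LLN,
$\bar V^{N,\ell}_k(0)-\bar V^\ell_k(0)\to0$.

\emph{Migrations.} For $\ell\ne\ell'$, count the jumps from $\ell$ to $\ell'$
made up to time $t$ in group $k$ and compartment $V$, and subtract
$\int_0^t\nu^{\ell,\ell'}_{V,k}(s)V^{N,\ell}_k(s)\,ds$. The result is a
compensated Poisson integral with respect to the clocks, in the filtration
generated by the clocks up to time $t$ and by all the other random inputs. Its
second moment at time $T$ is at most $N\nu^*T$. After division by $N$, its
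supremum has second moment at most $4\nu^*T/N$, by Doob's inequality. The error
\[
N^{-1}J^{N,\ell}_{V,k}(t)-\sum_{\ell'}\int_0^t\nu^{\ell',\ell}_{V,k}(s)\,
\bar V^{N,\ell'}_k(s)\,ds
\]
is a signed sum of $2(L-1)$ such terms.

\emph{Individuals infected after time $0$.} Fix $k,\ell,\ell'$, and let
$\mu^N,\tilde\mu^N$ be given by \eqref{eq:mu}. A mark $\xi$ determines a
function $\lambda$, a duration $\eta$ and paths $Y^{s,\ell'}$. Consider the
three families below. Their means $\bar h_t$ follow from the independence of
$\lambda$ and the clocks.
\[
\begin{array}{c|c}
h_t(s,\xi)&\bar h_t(s)\\[2pt]\hline
\rule{0pt}{13pt}\bone_{s\le t}&\bone_{s\le t}\\[4pt]
\bone_{s\le t}\,\lambda(t-s)\,\bone_{Y^{s,\ell'}(t)=\ell}
&\bone_{s\le t}\,\bar\lambda_k(t-s)\,q_k^{\ell',\ell}(s,t)\\[4pt]
\bone_{s+\eta\le t}\,\bone_{Y^{s,\ell'}(s+\eta)=\ell}
&\bone_{s\le t}\int_{[0,t-s]}q_k^{\ell',\ell}(s,s+u)\,F_k(du)
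\end{array}
\]
In the three cases, $N\mu^N(h_t)$ is respectively $A^{N,\ell'}_k(t)$, the term
of index $\ell'$ in \eqref{eq:F}, and the term of index $\ell'$ in
\eqref{eq:G}. The right column shows that $\tilde\mu^N(h_t)$ is the matching
term of $\Phi(\bar Z^N)(t)$. Each family is bounded and c\`adl\`ag in $t$, and
\eqref{eq:bound} gives $\tilde\mu^N\le m:=\beta^*\lambda^*\,ds\,\pi(d\xi)$.
Lemmas \ref{le:var} and \ref{le:unif} now show that
$\mu^N(h_t)-\tilde\mu^N(h_t)\to0$ uniformly on $[0,T]$, in probability.

\emph{Initially infected individuals.} Let $\pi^0$ be the law of the i.i.d.\
pairs $\xi_{-j}=(\lambda_{-j,k},Y_{-j,k})$. By the weak LLN, Lemma
\ref{le:unif} applies to
\[
\mu^N=\frac1N\sum_{j=1}^{I^N_k(0)}\delta_{\xi_{-j}},\qquad
\tilde\mu^N=m=\bar I_k(0)\,\pi^0 .
\]
Take $h_t(\lambda,Y)=\lambda(t)\bone_{Y(t)=\ell}$, and then
$h_t(\lambda,Y)=\bone_{\eta\le t}\bone_{Y(\eta)=\ell}$. With these choices,
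$N\mu^N(h_t)$ is the first sum in \eqref{eq:F} and in \eqref{eq:G}
respectively. Under $\pi^0$, $\lambda$ and $Y$ are independent, and
$\bar I_k(0)\,\pi^0(Y(u)=\ell)=\sum_{\ell'}\bar I^{\ell'}_k(0)\,q_k^{\ell',\ell}(0,u)$.
So $m(h_t)$ is the first term of $\bar\mF^\ell_k(t)$ and of $\bar G^\ell_k(t)$
respectively, and these last errors also tend to $0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:LLN}}\label{sec:end}

Let $M=1\vee\lambda^*$. The paths of $\bar Z^N$ are c\`adl\`ag and take their
values in $[0,M]^{4KL}$.

\emph{Existence.} By Proposition \ref{pro:res}, for each $n\ge1$ there is an
$N$ such that the event $\{r(\bar Z^N)\le\delta/n\}$ has positive probability.
Let $z_n$ be one path of $\bar Z^N$ on that event. By Lemma \ref{le:stab}, the
deterministic functions $z_n$ form a Cauchy sequence in $\sZ_M$ for
$\|\cdot\|_T$. Its limit $\bar Z$ is c\`adl\`ag and belongs to $\sZ_M$, and
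$\bar Z=\Phi(\bar Z)$ by continuity of $\Phi$.

\emph{Uniqueness.} Two bounded nonnegative solutions on $[0,T]$ have residual
$0$. They belong to a common $\sZ_{M'}$ by Lemma \ref{le:stab}(i), so they
coincide by \eqref{eq:stab}. In particular, the solutions obtained for
different $T$ define a single solution on $\R_+$.

\emph{Convergence.} On the event $\{r(\bar Z^N)\le\delta\}$, Lemma
\ref{le:stab} gives $\|\bar Z^N-\bar Z\|_T\le C\,r(\bar Z^N)$. Proposition
\ref{pro:res} finishes the proof. \qed

\section{Appendix}

The following extension is not needed for Theorem \ref{thm:LLN}.

\begin{prop}
Theorem \ref{thm:LLN} remains true if, instead of being bounded by
$\lambda^*$, the nonnegative c\`adl\`ag functions $\lambda_{j,k}$ satisfy
$\E\|\lambda_{j,k}\|_T<\infty$ for all $j$, $k$ and $T$.
\end{prop}

\begin{proof}
The finite model is still well defined, since c\`adl\`ag functions are locally
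bounded. The means $\bar\lambda_k,\bar\lambda^0_k$ are bounded on $[0,T]$, so
Lemma \ref{le:stab} holds. Lemma \ref{le:var} does not involve $\lambda^*$.
That constant was otherwise used in only two ways: through \eqref{eq:bound},
and to bound the two families $h_t$ which contain a factor $\lambda$.

Let $\Lambda^N=N^{-1}\sum_{j,k}\|\lambda_{j,k}\|_T$, the sum being over all the
initially susceptible or infected individuals. By the weak LLN, there is a
constant $\Lambda\ge1$ such that the events $\Omega_N=\{\Lambda^N\le\Lambda\}$
satisfy $\P(\Omega_N)\to1$. On $\Omega_N$, \eqref{eq:bound} holds for $t\le T$
with $\Lambda$ in place of $\lambda^*$. In the proof of Proposition
\ref{pro:res} we may therefore apply Lemma \ref{le:unif} to
$\bone_{\Omega_N}\mu^N$ and $\bone_{\Omega_N}\tilde\mu^N$, with the same
replacement in $m$. This deals with all the bounded families.

Let $h_t$ be one of the two unbounded families, and let $a>0$. The family
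$h_t\wedge a$ is bounded and c\`adl\`ag, and
$0\le h_t-h_t\wedge a\le g_a:=(\|\lambda\|_T-a)^+$ for $t\le T$. On
$\Omega_N$, the truncation thus changes $\mu^N(h_t)-\tilde\mu^N(h_t)$ by at
most
\[
\mu^N(g_a)+m(g_a)\le\frac1N\sum_jg_a(\xi_j)+m(g_a),
\]
where the sum has a deterministic number of terms, at most $N$. The expectation
of the right hand side tends to $0$ as $a\to\infty$, uniformly in $N$. Hence
Proposition \ref{pro:res} still holds. The argument of Section \ref{sec:end}
then applies with $M=\Lambda$, after intersecting the events there with
$\Omega_N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blum}
J.~R. Blum.
On the convergence of empiric distribution functions.
\emph{Ann. Math. Statist.}, 26:527--529, 1955.

\bibitem{BP}
T.~Britton and \'E.~Pardoux, editors.
\emph{Stochastic Epidemic Models with Inference}.
Lecture Notes in Mathematics 2255, Springer, 2019.

\bibitem{CL}
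E.~A. Coddington and N.~Levinson.
\emph{Theory of Ordinary Differential Equations}.
McGraw-Hill, 1955.

\bibitem{DeHardt}
J.~DeHardt.
Generalizations of the Glivenko--Cantelli theorem.
\emph{Ann. Math. Statist.}, 42:2050--2055, 1971.

\bibitem{DFS}
J.-J. Duchamps, F.~Foutel-Rodier and E.~Schertzer.
General epidemiological models: law of large numbers and contact tracing.
\emph{Electron. J. Probab.}, 28:1--37, 2023.

\bibitem{DIKR}
K.~Dutta, O.~Izyumtseva, W.~R. KhudaBukhsh and G.~A. Rempa{\l}a.
Coloured epidemic models: functional law of large numbers and propagation of
chaos. arXiv:2609.13416, 2026.

\bibitem{FPP21}
R.~Forien, G.~Pang and \'E.~Pardoux.
Epidemic models with varying infectivity.
\emph{SIAM J. Appl. Math.}, 81(5):1893--1930, 2021. arXiv:2006.15377.

\bibitem{FPP22}
R.~Forien, G.~Pang and \'E.~Pardoux.
Multi-patch multi-group epidemic model with varying infectivity.
\emph{Probab. Uncertain. Quant. Risk}, 7, 2022. arXiv:2111.06231.

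\bibitem{FPPZ}
R.~Forien, G.~Pang, \'E.~Pardoux and A.~B. Zotsa-Ngoufack.
Stochastic epidemic models with varying infectivity and waning immunity.
arXiv:2210.04667, 2022.

\bibitem{IW}
N.~Ikeda and S.~Watanabe.
\emph{Stochastic Differential Equations and Diffusion Processes}.
North-Holland, second edition, 1989.

\bibitem{KMK}
W.~O. Kermack and A.~G. McKendrick.
A contribution to the mathematical theory of epidemics.
\emph{Proc. Roy. Soc. London Ser. A}, 115:700--721, 1927.

\bibitem{Kurtz}
T.~G. Kurtz.
Solutions of ordinary differential equations as limits of pure jump Markov
processes. \emph{J. Appl. Probab.}, 7:49--58, 1970.

\bibitem{PP22}
G.~Pang and \'E.~Pardoux.
Functional limit theorems for non-Markovian epidemic models.
\emph{Ann. Appl. Probab.}, 32(3):1615--1665, 2022.

\bibitem{PPpatch}
G.~Pang and \'E.~Pardoux.
Multi-patch epidemic models with general exposed and infectious periods.
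arXiv:2006.14412, 2020.

\bibitem{PPpde}
G.~Pang and \'E.~Pardoux.
PDE model for multi-patch epidemic models with migration and infection-age
dependent infectivity. arXiv:2304.03080, 2023.

\bibitem{Rao}
R.~Ranga Rao.
The law of large numbers for $D[0,1]$-valued random variables.
\emph{Theory Probab. Appl.}, 8:70--74, 1963.

\bibitem{Reinert}
G.~Reinert.
The asymptotic evolution of the general stochastic epidemic.
\emph{Ann. Appl. Probab.}, 5(4):1061--1086, 1995.

\bibitem{Sznitman}
A.-S. Sznitman.
Topics in propagation of chaos.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX},
Lecture Notes in Mathematics 1464, pages 165--251. Springer, 1991.

\bibitem{Wang}
F.~J.~S. Wang.
Limit theorems for age and density dependent stochastic population models.
\emph{J. Math. Biol.}, 2:373--400, 1975.

\bibitem{Zotsa}
A.~B. Zotsa Ngoufack.
Stochastic epidemic models with pulse vaccination, varying infectivity and
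waning immunity. arXiv:2609.04601, 2026.

\end{thebibliography}

\end{document}
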